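\documentclass[12pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{remark*}{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ts}{\mathbb{T}^{\mathrm{s}}}
\newcommand{\Tu}{\mathbb{T}^{\mathrm{u}}}
\newcommand{\Ms}{M^{\mathrm{s}}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GSO}{\mathrm{GSO}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
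\newcommand{\St}{\mathrm{St}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Fit}{\mathrm{Fit}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Fr}{\mathrm{Fr}}

\begin{document}
\title[Twisted standard $L$-values and Selmer groups]{Twisted standard $L$-values and Selmer groups for $\GSp_4$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be a $p$-ordinary cohomological cuspidal representation of $\GSp_4(\A_\Q)$ of square-free tame level $N$, and let $\xi$ be the character of $\Q(\sqrt{-N})$. We give a short proof of X.~Zhang's identity between the normalized value $L(1,\St(\pi)\otimes\xi)$, the congruence number of the theta lift of $\pi$ to $\UU_4$, and the Fitting ideal of a Selmer group. A projection argument replaces the explicit local computations, and an involution of a single Hecke algebra replaces the comparison of two modularity theorems.
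\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an odd prime $p$. In \cite{Z}, X.~Zhang related a twisted standard $L$-value of an ordinary Siegel cusp form of genus $2$ to the order of a Selmer group. His identity has the shape of the Bloch--Kato formula, with an automorphic period in place of the motivic one. This article gives a proof of it in which no ramified local integral is evaluated.

We begin with the setting. Let $N>2$ be odd, square-free and prime to $p$, and let $\xi$ be the quadratic character of $E=\Q(\sqrt{-N})$. Let $\pi$ be a $p$-ordinary cuspidal representation of $\GSp_4(\A)$, unramified outside $Np\infty$, with $\pi_\infty$ the (anti)holomorphic discrete series of weight $k_1\geq k_2\geq3$. We keep the conventions under which the Hecke algebras and deformation rings of \cite[\S5.5, \S6]{Z} are set up: $p$ splits in $E$, the central character of $\pi$ is trivial, and $\pi$ has Iwahori level at $Np$.

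Put $w=k_1+k_2-3$, an odd integer. The Galois representation $\rho\colon\Gamma_\Q\to\GSp_4(\OO)$ of $\pi$ has similitude $\epsilon^{-w}$, and $\rho|_{D_p}$ is upper triangular with diagonal characters
\begin{equation}\label{ord}
\mathrm{ur}(u_i)\,\epsilon^{-h_i},\qquad u_i\in\OO^\times,\qquad (h_1,\dots,h_4)=(0,k_2-2,k_1-1,w).
\end{equation}
The hypotheses of \cite{Z} on the residual representation $\bar\rho$ are:
\begin{description}
\item[($N$-Min)] for every $\ell\mid N$, the group $\bar\rho(I_\ell)$ has a regular unipotent element;
\item[(RFR)] the $u_i$ are pairwise distinct modulo $\varpi$;
\item[(BIG)] $\bar\rho(\Gamma_\Q)$ contains $\Sigma=\Sym^3\SL_2(\F_p)$.
\end{description}

Let $\UU_4$ be the unitary group of the Hermitian matrix $1_4$ over $E$. Let $\Ts$ and $\Tu$ be the local components at $\bar\rho$ of the ordinary Hecke algebras of $\GSp_4$ and $\UU_4$. Transfer gives a surjection $\vartheta\colon\Tu\to\Ts$, and $\pi$ gives a character $\lambda$ of both rings. The congruences between the lift of $\pi$ and the forms which are not lifts are measured by
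\[
\mathfrak c(\pi)=\lambda\big(\Ann_{\Tu}(\ker\vartheta)\big).
\]
Let $\chi(\rho^{\mathrm{st}}\otimes\xi)$ generate the Fitting ideal of $\Sel(\rho^{\mathrm{st}}\otimes\xi)$. Take the period $P_{\pi^\vee}$ and the forms $\varphi\in\pi$, $\varphi^\vee\in\pi^\vee$ as in \S\ref{periods}. A pair of theta sections $(\phi,\phi')$ determines a product $\widetilde L_{Np\infty}$ of local zeta integrals (\S\ref{rallis}). We call the pair \emph{primitive} if it lifts $\varphi$ and $\varphi^\vee$ to $p$-integral primitive ordinary forms on $\UU_4$ (Definition~\ref{prim}).

\begin{theorem*}
Assume ($N$-Min), (RFR) and (BIG). Then there is a primitive pair of algebraic theta sections. For every primitive pair one has, up to units of $\OO$,
\[
\frac{L^{Np\infty}(1,\St(\pi)\otimes\xi)\,\widetilde L_{Np\infty}(1,\St(\pi)\otimes\xi)}{P_{\pi^\vee}}
=\mathfrak c(\pi)=\chi(\rho^{\mathrm{st}}\otimes\xi).
\]
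\end{theorem*}

\begin{remark*}
We compare this statement with the main theorem of \cite{Z}.
\begin{enumerate}
\item In \cite[\S6.4]{Z} the archimedean sections are divided by whatever powers of $p$ make the lifts primitive. Thus $\widetilde L_\infty$ is evaluated neither there nor here. By moving scalars between the places, one can give the finite factors any non-zero values, such as those of \cite[\S4.6]{Z}, without changing the global sections. We do not examine the particular sections of \cite[\S4]{Z}; the identity holds for all sections with the property for which they are used there.
\item We define $P_{\pi^\vee}$ as a Petersson norm divided by a congruence number. Zhang defines it through lattices, working with Siegel forms that are free over $\Ts$, a property he takes from Pilloni \cite[Th\'eor\`eme 7.1]{Pi}. Lemma~\ref{compare} shows that the two definitions then agree. Pilloni's theorem is needed only for this comparison.
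\item The introduction of \cite{Z} speaks of principal level $N$, but its \S6.1 requires $\rho(I_\ell)$ to be unipotent. Under ($N$-Min) this is Iwahori level. We claim nothing outside the conventions above. On $\UU_4$ we fix the central character, which corresponds to the use of $\mathfrak{sl}_4$ in \cite{Z}.
\end{enumerate}
\end{remark*}

The plan of computing the norm of a theta lift in two ways is Zhang's. It draws on Harris--Li--Skinner \cite{HLS} for the analytic side, and on Hida--Tilouine \cite{HT}, who treat the untwisted Selmer group, for the algebraic side. We simplify both sides.

The longest part of \cite{Z} constructs explicit Schwartz functions and computes their zeta integrals and Fourier coefficients. Because of the final rescaling, one only needs the lifts to be non-zero and to lie on the right lines. Non-vanishing follows from the structure of degenerate principal series \cite{KR2}, used as in \cite{GQT}. The lifts are then moved onto the right lines by Hecke operators of $\SU_4$, which act through the sections alone.

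On the algebraic side, \cite{Z} and \cite{HT} compare two $R=\mathbb T$ theorems over Iwasawa algebras. We use one, in a fixed weight. Duality is an involution of $\Tu$ with coinvariant ring $\Ts$, and an equivariant presentation displays each congruence number as a determinant. Involutions of Hecke algebras were used for $\GL_2$ in \cite{DHI} and \cite{CV}. We prove the required $R=\mathbb T$ theorem, by the Taylor--Wiles method in the form of \cite{Di,CHT}, because the primes dividing $N$ ramify in $E$. The theorems of \cite{CHT,Ge} on unitary groups assume that they split, and \cite{LTXZZ} works in the Fontaine--Laffaille range.

The article is organized as follows. Section 2 introduces the spaces of forms and the periods. Sections 3 and 4 treat the inner product formula and the choice of sections. Section 5 proves $R=\mathbb T$, and Section 6 deduces the theorem.

\medskip
\noindent\textbf{Notations.}
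\begin{enumerate}
\item We fix $\CC\simeq\overline\Q_p$. The ring $\OO$ is the ring of integers of a finite extension of $\Q_p$, enlarged when necessary, with uniformizer $\varpi$ and residue field $\F$.
\item The set $S$ consists of $p$, $\infty$ and the primes dividing the discriminant $D$ of $E$. If $2\mid D$, the Euler factor of $\St(\pi)\otimes\xi$ at $2$ is $1$. Hence $L^S=L^{Np\infty}$ in all cases.
\item We write $[G]=G(\Q)\backslash G(\A)$, and give this volume $1$ when it is compact.
\item The cyclotomic character is $\epsilon$, complex conjugation is $c$, and $r^*=r^\vee\otimes\epsilon^{-w}$. Above each split prime $q$ we choose a prime of $E$, so that $D_q\subset\Gamma_E$ and $\UU_4(\Z_q)=\GL_4(\Z_q)$. We fix a Frobenius element $\sigma_p\in D_p$ with $\epsilon(\sigma_p)=1$. The eigenvalues of $\rho(\sigma_p)$ are the $u_i$.
\item Under $\rho$ we have $\mathfrak{sl}_4=\mathfrak{sp}_4\oplus\rho^{\mathrm{st}}$. Let $\mathfrak b\supset\mathfrak n$ be the upper and strictly upper triangular matrices for \eqref{ord}. For $V=\mathfrak{sp}_4$ or $\rho^{\mathrm{st}}\otimes\xi$, let $A\supset A^0\supset A^1$ be $V$, $V\cap\mathfrak b$, $V\cap\mathfrak n$ tensored with $\Q_p/\Z_p$. Then $\Sel(V)$ consists of the classes in $H^1(\Q,A)$ which are unramified outside $p$ and come at $p$ from the kernel of $H^1(D_p,A^0)\to H^1(I_p,A^0/A^1)$.
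\item For an $\OO$-algebra $T$ with a character $\lambda\colon T\to\OO$, we let $\eta(T)$ generate $\lambda(\Ann_T\ker\lambda)$. For a $T$-module $X$, the submodule killed by $\ker\lambda$ is $X[\lambda]$.
\end{enumerate}

\section{Modular forms on $\GSp_4$ and $\UU_4$}

\subsection{Galois representations}

Hypothesis (BIG) forces $p\geq5$. Indeed, in characteristic $3$ a non-trivial unipotent element has Jordan type $(3,1)$ on $\Sym^3$, and this type does not occur in $\Sp_4$. So $\Sigma$ is perfect, and it is absolutely irreducible on $\Sym^3$ and $\Sym^4$. It follows that $\bar\rho(\Gamma_F)\supset\Sigma$ for every solvable extension $F/\Q$. In particular $\rho^{\mathrm{st}}$ is irreducible, and neither $\rho$ nor $\rho|_{\Gamma_E}$ is isomorphic to a non-trivial twist of itself.

Let $W$ be the dual Weyl module of $\UU_{4/\OO}=\GL_4$ with highest weight $(a,b,-b,-a)$, where $2a=k_1+k_2-6$ and $2b=k_1-k_2$. We quote the following facts.

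\begin{theorem}\label{facts}
Let $\tau$ be a cuspidal representation of $\mathrm{PGSp}_4(\A)$ with $\tau_\infty\simeq\pi_\infty$, resp.\ an irreducible automorphic representation of $\UU_4(\A)$ with trivial central character. It has a semisimple Galois representation $r_\tau$ of $\Gamma_\Q$, resp.\ $\Gamma_E$, of dimension $4$ and determinant $\epsilon^{-2w}$, with $r_\tau^c\simeq r_\tau^*$. Suppose in \textup{(1)} and \textup{(2)} that $r_\tau$ is irreducible.
\begin{enumerate}
\item The representation $\tau$ has multiplicity one and has a cuspidal transfer to $\GL_4$ over $\Q$, resp.\ $E$. Each $\tau_v$ lies in the tempered $L$-packet given by the Weil--Deligne representation of $r_\tau$ at $v$, or by the Hodge--Tate weights if $v=\infty$. If $\tau_v$ has an Iwahori-fixed vector, this Weil--Deligne representation is trivial on inertia.
\item Suppose that $\tau$ has weight $(k_1,k_2)$, resp.\ $W$. If $\tau_p$ has ordinary Iwahori-fixed vectors, they form a line, $r_\tau|_{D_p}$ has the shape \eqref{ord} for some units $u_i'$, and the normalized $U_p$-operators act on the line by the products $u_1'\cdots u_i'$. Conversely, if $\tau_p$ is unramified and $r_\tau|_{D_p}$ has this shape, then $\tau_p$ is ordinary.
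\item Every self-dual cuspidal representation of $\GL_4(\A)$ with the archimedean parameter of $\pi$ is the transfer of such a $\tau$ on $\mathrm{PGSp}_4$.
\end{enumerate}
\end{theorem}

For the transfers and multiplicities see \cite[Theorems 1.4.2, 1.5.1, 1.5.2]{Ar} for $\SO_5$, and \cite{Mok,KMSW,Moe} for $\UU_4$; the results on which these works were conditional are supplied by \cite{AGIKMS,HD}. In (3) the type is symplectic because the archimedean parameter is not orthogonal. For the Galois representations see \cite[Theorem 2.1.1]{BLGGT} and \cite{Ca}, and for (2) see \cite{Ge,Ur}.

Two consequences will be used often. If $u_i'\equiv u_i$ in (2), then by (RFR) no two Frobenius eigenvalues $u_i'p^{h_i}$ have ratio $p$, so $\tau_p$ is unramified. If inertia at $\ell\mid N$ acts through a regular unipotent element, then $\tau_\ell$ is an unramified twist of the Steinberg representation. Both apply to $\pi$.

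\subsection{Siegel modular forms and periods}\label{periods}

Let $\Ms$ be the module of ordinary holomorphic cusp forms of weight $(k_1,k_2)$ and Iwahori level $Np$ with Fourier coefficients in $\OO$, localized at the maximal ideal of $\pi$. Let $\Ts$ be the algebra generated on it by the spherical operators outside $Np$ and the $U_p$-operators. By Theorem~\ref{facts}, each automorphic representation contributes at most a line to $\Ms\otimes\CC$. Hence $\Ts$ is reduced and $\Ms[\lambda]$ has rank one. Fix a generator $f$ of $\Ms[\lambda]$, and view it as a factorizable automorphic form by taking its highest weight component.

Fix a Haar measure $\prod dg_v$ on $\Sp_4(\A)$ for which every $\Sp_4(\Z_\ell)$ has volume $1$. Let $\langle\cdot,\cdot\rangle$ be the bilinear Petersson pairing on $[\mathrm{PGSp}_4]$, normalized to have the same total volume as $[\Sp_4]$. Choose $\eta(\Ts)$ to be a rational power of $p$, and put
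\[
P_{\pi^\vee}=\langle f,\bar f\rangle/\eta(\Ts)\in\mathbb R_{>0}.
\]
Note that $\pi^\vee=\bar\pi=\pi$. We fix factorizable forms $\varphi$ and $\varphi^\vee$ in this space, spherical outside $Np$, with $\varphi$ antiholomorphic and $\varphi^\vee$ holomorphic, such that up to a unit
\begin{equation}\label{norm}
\langle\varphi,\varphi^\vee\rangle=\eta(\Ts)/P_{\pi^\vee}.
\end{equation}
One may take $\varphi=\bar f/P_{\pi^\vee}$ and $\varphi^\vee=\bar\varphi$. The next lemma identifies these normalizations with those of \cite[\S2.2, \S6.4]{Z}. It is not used afterwards.

\begin{lemma}\label{compare}
If $\Ms$ is free over $\Ts$, then $P_{\pi^\vee}$ generates $\langle\Ms,\bar f\rangle$, and $\bar f/P_{\pi^\vee}$ generates the $\lambda$-eigenspace in the lattice of antiholomorphic forms dual to $\Ms$.
\end{lemma}

\begin{proof}
Identify $\Ms$ with $\Ts$. Then $f$ generates $\Ann(\ker\lambda)$, so $\lambda(f)=\eta(\Ts)$ up to a unit. The functional $\langle\cdot,\bar f\rangle$ kills the other eigenlines. It is therefore $\langle f,\bar f\rangle\lambda/\lambda(f)$, a unit multiple of $P_{\pi^\vee}\lambda$.
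\end{proof}

\subsection{Forms on $\UU_4$}

The group $\UU_4$ is quasi-split at all finite places. Let $Z$ be its centre. Define $K=\prod K_v$ by taking $K_v=\UU_4(\Z_v)$ for $v\notin S$, an Iwahori subgroup for $v\mid Np$, and a special maximal compact subgroup for $v=2$ if $2\mid D$. In the last case we allow ourselves to conjugate $K_2$, which changes nothing below up to isomorphism.

For $K'\subset K$ open with $K_p'=K_p$, let $\mathcal A(K')$ be the module of functions
\[
F\colon \UU_4(\Q)\backslash\UU_4(\A_{\mathrm f})/Z(\A_{\mathrm f})\to W,\qquad F(xk)=k_p^{-1}F(x)\quad(k\in K').
\]
The spherical operators at good split primes and the $U_p$-operators act on it. Let $\mathfrak m$ be the maximal ideal given by $\bar\rho|_{\Gamma_E}$ and the $\bar u_i$. Put $M=\mathcal A(K)_{\mathfrak m}$, and let $\Tu$ be the image of the Hecke algebra in $\mathrm{End}(M)$. It is reduced by Theorem~\ref{facts}(2). Define $M'$ in the same way with $W^\vee$ and the transposed operators. The two modules are paired by
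\[
\langle F,F'\rangle_K=\sum_x|\Gamma_x|^{-1}(F(x),F'(x)),
\]
where $x$ runs over the double cosets and $\Gamma_x\subset\UU_4(\Q)/Z(\Q)$ is the stabilizer of $x$.

Fix dual extreme weight vectors $y\in W^\vee$ and $y'\in W$. We identify $F$ with the automorphic form $x\mapsto(x_\infty^{-1}x_pF(x_{\mathrm f}),y)$, and treat $F'$ likewise using $y'$. Schur orthogonality gives
\begin{equation}\label{mass}
\langle F,F'\rangle_K=\mu\int_{[\UU_4]}FF',\qquad \mu=\mathrm{rk}(W)\sum_x|\Gamma_x|^{-1}.
\end{equation}

\begin{lemma}\label{line}
At most one irreducible space $\Pi$ of automorphic forms on $\UU_4(\A)/Z(\A)$ has $\Pi^{K^S}\neq0$ and $r_\Pi\simeq\rho|_{\Gamma_E}$. If it exists, it defines a character $\lambda$ of $\Tu$, and $M[\lambda]$ and $M'[\lambda]$ have rank one and are generated by pure tensors of $\Pi$.
\end{lemma}

\begin{proof}
By Theorem~\ref{facts} we need only look at local packets. For $v\notin S$, a packet has at most one $K_v$-spherical member. For $v\in S$, the packet is a singleton and contributes one line. This is clear at $\infty$ and $p$, and at $\ell\mid N$, where the representation is a twisted Steinberg. If $2\mid D$, the parameter at $2$ is a sum of unramified characters. None of them is conjugate-symplectic, since $\xi_2$ is ramified. So the component group is trivial, and the only member is the $K_2$-spherical constituent of an unramified principal series.
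\end{proof}

For $q$ split, let $K_0(q)\subset\GL_4(\Z_q)$ be the group of matrices whose last row is $(0,0,0,*)$ modulo $q$.

\begin{lemma}\label{free}
The pairing identifies $M'$ with $\mathrm{Hom}_\OO(M,\OO)$. Let $K_1\lhd K_0$ be open subgroups of $K$ which contain $K\cap Z(\A_{\mathrm f})$ and differ from $K$ only at primes $\equiv1\pmod p$. If $\Delta=K_0/K_1$ is an abelian $p$-group, then $\mathcal A(K_1)_{\mathfrak m}$ is free over $\OO[\Delta]$.
\end{lemma}

\begin{proof}
Both claims are immediate at a level where all $\Gamma_x$ have order prime to $p$. Any coset of $\Sigma$ spans $\mathrm M_4(\F)$, so there is a split prime $q\notin S$ with $q\not\equiv1\pmod p$ and $\tr\,\bar\rho(\Fr_q)\neq0$.

An element of order $p$ in $\UU_4(\Q)/Z(\Q)$ lifts to one of order $p$ in $\UU_4(\Q)$, as $p\nmid4$. This forces $p=5$, with characteristic polynomial $X^4+X^3+X^2+X+1$. That polynomial has no root modulo $q$. So the claims hold after imposing level $K_0(q)$ at $q$.

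The operator $T_q$ of $\diag(q,1,1,1)$ factors through this smaller level, by maps which preserve integrality together with their transposes. It is invertible at $\mathfrak m$ by the choice of $q$. Hence our modules are retracts of those of smaller level, compatibly with $\Delta$ and the pairing.
\end{proof}

\section{Theta correspondence from $\GSp_4$ to $\UU_4$}

\subsection{Theta lift}

Let $U=E^3$ with the quadratic form $\sum z_i\bar z_i$. It is the $\Q$-form of $\wedge^2E^4$ fixed by the Hodge star. The action on $\wedge^2$ identifies $\SU_4$ with $\mathrm{Spin}(U)$, and $\UU_4/Z$ with $H=\GSO(U)/\mathbb G_m$, over $\Z[1/D]$.

Let $\omega$ be the Weil representation on $\mathcal S(U(\A)^2)$ of the group of pairs $(g,h)\in\GSp_4(\A)\times\GSO(U)(\A)$ with equal similitudes \cite{Ro}. A \emph{theta section} is a pure tensor $\phi$ such that $\phi_v$ is the characteristic function of $(\OO_E^3\otimes\Z_v)^2$ for $v\notin S$, and $\phi_\infty$ is the Gaussian times a polynomial. It is \emph{algebraic} if its finite components take values in the algebraic integers and the polynomial is pluriharmonic with algebraic coefficients. Put
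\[
\Theta_\phi(h)=\int_{[\Sp_4]}\sum_{x\in U^2}\omega(g'g,h)\phi(x)\,\varphi(g'g)\,dg',
\]
where $g$ has the same similitude as $h$. Define $\Theta'_{\phi'}$ in the same way from $\bar\omega$ and $\varphi^\vee$. Scalars act trivially, so these are automorphic forms on $H(\A)$. We pull them back to $K^S$-invariant forms on $\UU_4(\A)$. Right translation by $\SU_4(\A)$ acts on them through the sections, leaving $\varphi$ and $\varphi^\vee$ unchanged.

The unramified theta correspondence gives their Satake parameters at almost all $v$:
\begin{itemize}
\item[(T1)] for $H(\Q_v)=\mathrm{PGL}_4(\Q_v)$ with $v$ split, the parameter is that of $\pi_v$ \cite{GT};
\item[(T2)] for $\SO(U_v)$, it is $\St(\pi_v)\otimes\xi_v\oplus1$, in $\mathrm O_6(\CC)$ \cite{Ra1}.
\end{itemize}
By (T1), the pull-backs lie in the space $\Pi$ of Lemma~\ref{line}, which exists as soon as one of them is non-zero.

\begin{definition}\label{prim}
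The pair $(\phi,\phi')$ is primitive if $\Theta_\phi\in M\smallsetminus\varpi M$ and $\Theta'_{\phi'}\in M'\smallsetminus\varpi M'$. The two lifts then generate $M[\lambda]$ and $M'[\lambda]$.
\end{definition}

\begin{lemma}\label{average}
The integrals of $\Theta_\phi\Theta'_{\phi'}$ over $[\UU_4]$ and over $[\SO(U)]$ are equal. The pairing $\langle\cdot,\cdot\rangle$ on $\pi\times\pi^\vee$ is given by integration over $[\Sp_4]$.
\end{lemma}

\begin{proof}
The average $h\mapsto\int_{[\SU_4]}(\Theta_\phi\Theta'_{\phi'})(sh)\,ds$ is a function on the compact abelian group $H(\A)/H(\Q)\SU_4(\A)$. It is enough to show that it is constant. So let $\psi$ be a character of this group with $\int_{[H]}\Theta_\phi\Theta'_{\phi'}\psi\neq0$. Twisting by $\psi$ then preserves the parameters in (T1) and (T2).

On $\SO(U)(\A)$, the character $\psi$ is a quadratic Hecke character $\psi_0$ composed with the spinor norm. By (T2), $\rho^{\mathrm{st}}\otimes\xi\oplus1$ is isomorphic to its twist by $\psi_0$. As $\rho^{\mathrm{st}}$ is irreducible, $\psi_0=1$. Now $\GSO(U)(\A)=\A_E^\times\SO(U)(\A)$, so $\psi$ is given by a quadratic Hecke character of $E$. By (T1) this is a self-twist of $\rho|_{\Gamma_E}$. Hence $\psi=1$.

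The same argument applies to $\Sp_4\to\mathrm{PGSp}_4$, since $\rho$ has no self-twist.
\end{proof}

\subsection{Rallis inner product formula}\label{rallis}

For $v\in S$, put
\[
Z_v=\int_{\Sp_4(\Q_v)}(\omega(g)\phi_v,\phi_v')\,\frac{\langle\pi_v(g)\varphi_v,\varphi_v^\vee\rangle}{\langle\varphi_v,\varphi_v^\vee\rangle}\,dg,
\]
where $(\cdot,\cdot)$ is integration of the product over $U_v^2$ for the self-dual measure. This is the doubling zeta integral at $s=1/2$. It converges absolutely because $\pi_v$ is tempered. The modified local factors are
\[
\widetilde L_v=Z_v\quad(v<\infty),\qquad
\widetilde L_\infty=\frac{\mu\,Z_\infty}{\zeta^S(2)L^S(3,\xi)\zeta^S(4)},\qquad
\widetilde L_{Np\infty}=\prod_{v\in S}\widetilde L_v.
\]
The constant in $\widetilde L_\infty$ is a normalization of measures, depending only on weight and level. If $2\mid D$ and $Z_2\neq0$, moving a scalar from $\phi_2$ to $\phi_\infty$ makes $\widetilde L_2=1$.

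\begin{proposition}\label{inner}
For all theta sections $\phi,\phi'$,
\[
\mu\int_{[\UU_4]}\Theta_\phi\Theta'_{\phi'}
=L^{S}(1,\St(\pi)\otimes\xi)\,\widetilde L_{Np\infty}\,\langle\varphi,\varphi^\vee\rangle.
\]
\end{proposition}

\begin{proof}
This is Rallis's argument (\textit{cf}.\ \cite{Li}). By Lemma~\ref{average} we may integrate over $[\SO(U)]$, and we do this integral first. It is the theta integral of $\phi\otimes\phi'$ for $\Sp_8$. It equals the integral over $[\mathrm O(U)]$, because $\det$ is not a quotient of $\mathcal S(U_v^n)$ for $n<\dim U$ \cite[Appendix]{Ra2}. Since $U$ is anisotropic of dimension $6>5$, the Siegel--Weil formula \cite{KR1} identifies it with the value at $s=1/2$ of the Siegel Eisenstein series of $\phi\otimes\phi'$, which is holomorphic there.

By the doubling identity \cite{GPSR} and Lemma~\ref{average}, the integral of this series against $\varphi\otimes\varphi^\vee$ is
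\[
\frac{L^S(s+\frac12,\St(\pi)\otimes\xi)}{\zeta^S(2s+1)L^S(s+\frac52,\xi)\zeta^S(2s+3)}\,\langle\varphi,\varphi^\vee\rangle\prod_{v\in S}Z_v(s).
\]
For the sections of Lemma~\ref{local} below, this shows that $L^S$ has no pole at $1$. Now set $s=1/2$.
\end{proof}

\section{Choice of local sections}

\subsection{Non-vanishing of local zeta integrals}

For $v\mid Np$, the representation $\pi_v$ remains irreducible on $\Sp_4(\Q_v)$, and $\Pi_v$ remains irreducible on $\SU_4(\Q_v)$. For $v\mid N$ this is a property of the Steinberg representation. For $v=p$, the Satake parameters have distinct valuations. So there is no self-twist, and Clifford theory applies.

\begin{lemma}\label{local}
For each $v\in S$ there are $\phi_v,\phi_v'$ with $Z_v\neq0$. At $\infty$ the polynomials can be taken pluriharmonic.
\end{lemma}

\begin{proof}
The numerator of $Z_v$ is unchanged if $\phi_v$ and $\varphi_v$ are translated by the same element of $\Sp_4(\Q_v)$, and likewise for $\phi_v'$ and $\varphi_v^\vee$. So for $v\mid Np$, by irreducibility, it suffices to find one pair of vectors for which the numerator is not identically zero.

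For $v=p$, take all data spherical. The integral is a quotient of local $L$-factors, and is non-zero.

For $v\mid D$, choose $a\in\Z_v^\times$ with $\xi_v(a)=-1$. Then $U_v$ and $aU_v$ are the two quadratic spaces of dimension $6$ and character $\xi_v$. Their Siegel--Weil sections together span the degenerate principal series $I(\frac12,\xi_v)$ of $\Sp_8(\Q_v)$ (\cite{KR2}; see also \cite[\S5]{GQT}). Since $\Sp_4\times1$ is open in the flag variety, every function in $C_c^\infty(\Sp_4(\Q_v))$ is the restriction of a section. It is therefore a finite sum of matrix coefficients of the two Weil representations. Taking a function which pairs non-trivially with $\langle\pi_v(g)\varphi_v,\varphi_v^\vee\rangle$, we get a non-zero integral for $U_v$ or for $aU_v$.

In the second case, conjugation by $d=\diag(1,1,a,a)^{\pm1}$ gives a non-zero integral for $U_v$ and the vectors $d\varphi_v,d\varphi_v^\vee$. For $v\mid N$ this is enough. For $v=2$ these vectors are $\varphi_v,\varphi_v^\vee$ themselves.

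For $v=\infty$, the holomorphic discrete series of weight $(k_1,k_2)$ is a direct summand of $\omega_\infty$, since $k_2\geq3$. Its lowest $K$-type consists of Gaussians times pluriharmonic polynomials \cite{KV}. Let $\phi_\infty$ and $\overline{\phi'_\infty}$ be the images of $\bar\varphi_\infty$ and $\varphi_\infty^\vee$ in one such summand. Then $Z_\infty\neq0$ by Schur orthogonality.
\end{proof}

\subsection{Primitive sections}

\begin{proposition}\label{exist}
The space $\Pi$ exists, and there is a primitive pair of algebraic theta sections.
\end{proposition}

\begin{proof}
The lift $\St(\pi)$ is a tempered isobaric representation of $\GL_5$ \cite{Ki}, so $L^S(1,\St(\pi)\otimes\xi)\neq0$ by \cite{JS}. Proposition~\ref{inner} and Lemma~\ref{local} give lifts $\Theta_\phi,\Theta'_{\phi'}$ with non-zero pairing. Thus $\Pi$ exists. Write $M[\lambda]\otimes\CC=\bigotimes_{v\in S}l_v$ inside $\Pi^{K^S}=\bigotimes_{v\in S}\Pi_v$, where the $l_v$ are lines.

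For each $v\in S$ there is an element $e_v$ of the Hecke algebra of $\SU_4(\Q_v)$, with algebraic coefficients, which projects $\Pi_v$ onto $l_v$. At $\infty$ we use the enveloping algebra. For $v\mid Np\infty$ this is the density theorem, because $\Pi_v$ is irreducible under $\SU_4$ and is defined over $\overline\Q$ together with $l_v$. For $v=2\mid D$, average over $K_2\cap\SU_4$. This group is transitive on the flag variety, so it fixes only one line in a principal series.

Let $X$ be the span of the lifts of $\varphi$ by algebraic sections. It is stable under the Hecke algebras just used, and it contains $\Theta_\phi$. We claim that $X\supset\bigotimes l_v$, and that the same holds for $\varphi^\vee$ and $M'[\lambda]$. If $2\nmid D$, this follows from irreducibility.

If $2\mid D$, the irreducible summands of $\Pi_2$ under $\SU_4(\Q_2)$ are conjugate under $\UU_4(\Q_2)$. The one containing $l_2$ has multiplicity one, so they all do. As the pairing of the two lifts is non-zero, there is a summand $\sigma$ such that $\Theta_\phi$ has a non-zero component in $\sigma$ and $\Theta'_{\phi'}$ has one in $\sigma^\vee$. Conjugate $K_2$ so that $\sigma$, and hence $\sigma^\vee$, has a vector fixed by $K_2\cap\SU_4$. The claim follows.

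Thus $\bigotimes e_v$ does not kill $X$. For some algebraic section $\phi$, the lift by $\bigotimes e_v\phi_v$ is therefore a non-zero multiple of a generator of $M[\lambda]$. Clear denominators at the finite places, and multiply the archimedean component by a rational power of $p$ to make this multiple a unit. Do the same for $\varphi^\vee$.
\end{proof}

\section{Hecke algebras and deformation rings}

\subsection{The deformation problem}\label{deform}

For $\ell\mid N$, let $t_\ell\in I_\ell\cap\Gamma_E$ generate the maximal pro-$p$ quotient of $I_\ell$. By ($N$-Min), $\bar\rho(t_\ell)$ is regular unipotent. Let $R$ be the universal ring for deformations $r$ of $\bar\rho|_{\Gamma_E}$, unramified outside $Np$, such that:
\begin{itemize}
\item[(a)] $\det r=\epsilon^{-2w}$ and $r^c\simeq r^*$;
\item[(b)] $r(t_\ell)$ has characteristic polynomial $(X-1)^4$ for $\ell\mid N$;
\item[(c)] in the eigenbasis of $r(\sigma_p)$ ordered by the $\bar u_i$, the restriction $r|_{D_p}$ is upper triangular, with diagonal $(\epsilon^{-h_i})_i$ on $I_p$.
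\end{itemize}
The basis in (c) exists by (RFR) and Hensel's lemma. By Carayol's theorem \cite{Cy}, a deformation is determined by its traces and is defined over the ring they generate. So each condition is the vanishing of certain elements of the coefficient ring. Hence $R$ exists, it is topologically generated by traces of Frobenius at split primes, and the conditions can be checked after an injection of coefficient rings. As $\Tu$ is reduced, Theorem~\ref{facts} gives a surjection $R\to\Tu$.

The operation $r\mapsto r^*$ preserves (a)--(c), since $h_i+h_{5-i}=w$ and $u_iu_{5-i}=1$. It defines an involution $\iota$ of $R$ which fixes the point $\lambda$ given by $\rho$. Let $\Phi^\pm$ be the eigenspaces of $\iota$ on $\Phi=\ker\lambda/(\ker\lambda)^2$. Put $\mathfrak g=\mathfrak{sp}_4\oplus(\rho^{\mathrm{st}}\otimes\xi)$.

\begin{lemma}\label{tangent}
The Pontryagin duals of $\Phi^+$ and $\Phi^-$ are $\Sel(\mathfrak{sp}_4)$ and $\Sel(\rho^{\mathrm{st}}\otimes\xi)$.
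\end{lemma}

\begin{proof}
A homomorphism $\Phi\to\varpi^{-n}\OO/\OO$ is a deformation $(1+x)\rho$ to the square-zero extension $\OO\oplus\varpi^{-n}\OO/\OO$ satisfying our conditions. Here $x\in H^1(E,\mathfrak{sl}_4\otimes\varpi^{-n}\OO/\OO)$. The operation $r\mapsto r^*$ acts on $x$ by $+1$ on $\mathfrak{sp}_4$ and by $-1$ on $\rho^{\mathrm{st}}$. The operation $r\mapsto r^c$ is the usual action of $\mathrm{Gal}(E/\Q)$. So (a) says that $x$ comes from a unique class over $\Q$ with coefficients in $\mathfrak g\otimes\varpi^{-n}\OO/\OO$.

A lift of $\bar\rho(t_\ell)$ has a cyclic vector, so its conjugacy class is determined by its characteristic polynomial. Thus (b) says that $x$ is unramified at $\ell$. As $p$ is odd, being unramified can be tested over $E$. Finally, (c) is the Selmer condition at $p$.
\end{proof}

\subsection{Taylor--Wiles primes}

Let $\gamma\in\Sigma$ have order $3$. Its eigenvalues are $1,\alpha,\alpha^{-1},1$, with $\alpha$ a primitive cube root of unity. Let $e$ be the projector onto its $\alpha$-eigenline.

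\begin{lemma}\label{group}
\textup{(1)} The functional $\tr(e\,\cdot)$ is non-zero on every non-zero $\Sigma$-submodule of $\mathfrak{sl}_4(\F)$.

\textup{(2)} If $\Sigma\subset\Gamma\subset\GSp_4(\F)$ and $H^1(\Gamma,\mathfrak{sl}_4(\F))\neq0$, the Sylow $p$-subgroups of $\Gamma$ have order $p$.
\end{lemma}

\begin{proof}
(1) For $p\geq7$, the module $\mathfrak{sl}_4$ is the sum of the distinct simple modules $\Sym^2$, $\Sym^4$, $\Sym^6$. In a weight basis for the torus of $\SL_2$ containing $\gamma$, they contain
\[
\diag(3,1,-1,-3),\qquad\diag(1,-1,-1,1),\qquad\diag(1,-3,3,-1).
\]
The functional takes the second entry, which is non-zero in each case.

For $p=5$, a Sylow subgroup acts on $\Sym^3$ by one Jordan block of size $p-1$, so it acts freely on $\mathfrak{sl}_4$. Hence $\mathfrak{sp}_4$ is injective, and it equals the injective hull of $\Sym^2$, which has dimension $10$. The only simple submodules of $\mathfrak{sl}_4$ are thus $\Sym^2$ and $\Sym^4$, and the same vectors apply.

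(2) Let $\Gamma^+\subset\Sp_4(\F)$ be generated by the $p$-elements of $\Gamma$. It is non-solvable and absolutely irreducible of degree $4<p$. By \cite[Theorem 1.3]{GHT}, $H^1(\Gamma,\mathfrak{gl}_4)=0$ unless $p=7$ and $\Gamma^+$ is $\SL_2(\F_7)$ or $2.A_7$, or $p=5$ and $\Gamma^+$ is $\SL_2(\F_9)$ or a tensor product $\SL_2(\F_5)\otimes\SL_2(\F_{5^m})$. The last group is orthogonal, so it does not occur. The others have Sylow subgroups of order $p$.
\end{proof}

Let $Q$ be a finite set of split primes $q\equiv1\pmod{p^n}$ outside $S$, with $\bar\rho(\Fr_q)=\gamma$. Let $\Delta_q$ be the maximal $p$-quotient of $\F_q^\times$, and put $\Delta_Q=\prod\Delta_q$. Define $R_Q$ as we defined $R$, but allow ramification above $q\in Q$ subject to
\begin{itemize}
\item[(d)] $r|_{D_q}=s\oplus\psi$, where $\psi$ lifts $\mathrm{ur}(\alpha)$ and $I_q$ acts on $s$ by scalars.
\end{itemize}
The inverses of these scalars make $R_Q$ an $\OO[\Delta_Q]$-algebra, and $R_Q\to R$ kills the augmentation ideal.

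\begin{lemma}\label{primes}
There is an integer $d$ such that, for every $n\geq1$, some such $Q$ has $d$ elements and $R_Q$ is a quotient of $\OO[[X_1,\dots,X_d]]$.
\end{lemma}

\begin{proof}
As in Lemma~\ref{tangent}, the tangent space of $R_Q/\varpi$ is a Selmer group $H_Q\subset H^1(\Q,\bar{\mathfrak g})$ with local conditions $\mathcal L_v$. Put $\delta_v=\dim\mathcal L_v-h^0(D_v,\bar{\mathfrak g})$.
\begin{itemize}
\item At finite $v\notin Q\cup\{p\}$ the condition is the unramified one, so $\delta_v=0$.
\item Complex conjugation has similitude $-1$. It fixes $4$ dimensions in $\mathfrak{sp}_4$ and $2$ in $\rho^{\mathrm{st}}\otimes\xi$. So $\delta_\infty=-6$.
\item By (RFR), $\sigma_p$ has no fixed vector in $\bar{\mathfrak n}$, $\bar{\mathfrak n}^\vee(1)$ or $\bar{\mathfrak g}/\bar{\mathfrak b}$. So $H^1(D_p,\bar{\mathfrak b})$ injects into $H^1(D_p,\bar{\mathfrak g})$, we have $h^1(\bar{\mathfrak n})=6$, and
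\[
0\to H^0(\bar{\mathfrak g})\to\F^3\to H^1(\bar{\mathfrak n})\to\mathcal L_p\to H^1_{\mathrm{ur}}(\F^3)\to0
\]
is exact. Hence $\delta_p=6$.
\item At $q\in Q$, $\mathcal L_q=H^1_{\mathrm{ur}}+H^1(D_q,\F\cdot(4e-1))$, so $\delta_q=1$. Its annihilator consists of the unramified classes $x$ with $\tr(e\,x(\Fr_q))=0$.
\end{itemize}
Since $\Sigma$ has no invariants in $\mathfrak{sl}_4$, the Greenberg--Wiles formula \cite[\S2.3]{DDT} gives $\dim H_Q=\#Q+\dim H_Q^\perp$, where $H_Q^\perp\subset H^1(\Q,\bar{\mathfrak g}(1))$ is the dual Selmer group. Take $d=\dim H_\emptyset^\perp$, and put $E_n=E(\mu_{p^n})$. It suffices to find, for each non-zero $x\in H_\emptyset^\perp$, an element $\sigma\in\Gamma_{E_n}$ with $\bar\rho(\sigma)=\gamma$ and $\tr(e\,x(\sigma))\neq0$. Chebotarev's theorem then lets us lower $\dim H_Q^\perp$ by one with each new prime.

Let $\Gamma=\bar\rho(\Gamma_{E_n})=\mathrm{Gal}(L/E_n)$, which contains $\Sigma$. The restriction of $x$ to $E_n$ is non-zero, as $\Sigma$ has no invariants. Suppose that its restriction to $L$ is zero. Then it comes from a non-zero class of $\Gamma$. By Lemma~\ref{group}(2) and ($N$-Min), the image of inertia at a prime $\ell\mid N$ is a Sylow $p$-subgroup of $\Gamma$. But $x$ is unramified at $\ell$, so the class vanishes on this subgroup, a contradiction.

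Therefore $x(\Gamma_L)$ spans a non-zero $\Sigma$-submodule. Lemma~\ref{group}(1) gives $\sigma_1\in\Gamma_L$ with $\tr(e\,x(\sigma_1))\neq0$. If $\sigma_0\in\Gamma_{E_n}$ lifts $\gamma$, then one of $\sigma_0$ and $\sigma_1\sigma_0$ has the required property.
\end{proof}

\subsection{The modularity theorem}

\begin{theorem}\label{RT}
The map $R\to\Tu$ is an isomorphism of finite flat complete intersections over $\OO$, and $M$ is free of rank one over $\Tu$.
\end{theorem}

\begin{proof}
Take $Q$ as in Lemma~\ref{primes}. For $q\in Q$, let $K_1(q)$ be the kernel of the surjection $\delta\colon K_0(q)\to\Delta_q$, $k\mapsto k_{44}^4/\det k$. Let $U_q$ be the operator of $\diag(1,1,1,q)$. Let $M_Q$ be the summand of $\mathcal A(K_1(Q))_{\mathfrak m}$ on which all $U_q-\alpha$ are topologically nilpotent. It is free over $\OO[\Delta_Q]$ by Lemma~\ref{free}.

Since $\alpha$ is a simple eigenvalue of $\gamma$, two standard local facts apply (\cite[\S3]{CHT}, \cite[Propositions 5.9, 5.12]{Th}).
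\begin{itemize}
\item[(i)] Projection to this summand maps $M$ isomorphically onto the forms of level $K_0(Q)$ in it, that is, onto $M_Q^{\Delta_Q}$.
\item[(ii)] Let $\tau_q$ be generic, with Galois representation lifting $\bar\rho|_{D_q}$. Suppose it has a $U_q$-eigenvector with eigenvalue $\equiv\alpha$ on which $K_0(q)$ acts by $\kappa(k_{44})$, for a character $\kappa$ of $\Delta_q$. Then the Galois representation is $s\oplus\psi$, with $s$ unramified, $\psi$ lifting $\mathrm{ur}(\alpha)$, and $\psi|_{I_q}=\kappa$.
\end{itemize}
If $K_0(q)$ acts on an eigenform in $M_Q\otimes\CC$ by $\kappa\circ\delta$, apply (ii) to the local twist by $\kappa\circ\det$, where $\kappa(q)=1$. This shows that (d) holds, with $I_q$ acting on $s$ by $\kappa^{-1}$. As in \S\ref{deform}, we get an action of $R_Q$ on $M_Q$ extending that of $\OO[\Delta_Q]$. By (i) and freeness, the norm map identifies the $\Delta_Q$-coinvariants of $M_Q$ with $M$.

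So for every $n$ we have an $\OO[\Delta_Q]$-algebra $R_Q\twoheadrightarrow R$ with $d$ generators over $\OO$, where $\Delta_Q$ is a product of $d$ cyclic groups of order at least $p^n$. We also have an $R_Q$-module, finite free over $\OO[\Delta_Q]$, whose coinvariants are $M$. Moreover $M\neq0$ by Proposition~\ref{exist}. Diamond's patching criterion \cite[Theorem 2.1]{Di} says that in this situation $R/\varpi$ is a complete intersection and $M/\varpi$ is free over it.

As $M$ is $\OO$-flat, it follows that $M$ is free over $R$. Hence $R$ is finite flat and equal to $\Tu$. The rank is one by Lemma~\ref{line}.
\end{proof}

\section{Congruence ideals, Selmer groups and $L$-values}

\subsection{The involution}

Let $J\subset R$ be the ideal generated by the elements $\iota(t)-t$, and put $R^+=R/J$.

\begin{proposition}\label{det}
The ring $R^+$ is reduced and flat over $\OO$, and as ideals of $\OO$,
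\[
\lambda(\Ann_RJ)=\Fit\,\Phi^-,\qquad \eta(R^+)=\Fit\,\Phi^+,\qquad\eta(R)=\Fit\,\Phi^+\cdot\Fit\,\Phi^-.
\]
\end{proposition}

\begin{proof}
Choose generators $x_1,\dots,x_m,y_1,\dots,y_n$ of $\ker\lambda$, with $\iota x_i=x_i$ and $\iota y_j=-y_j$. They give an equivariant surjection $\OO[[x,y]]\to R$. By Theorem~\ref{RT} its kernel has $m+n$ generators. As $p$ is odd, we may take each of them even or odd. Call the even ones $f$ and the odd ones $g$.

The linear parts of $f$ present $\Phi^+$ on the generators $x$, and those of $g$ present $\Phi^-$ on the generators $y$. Both modules are finite because $R$ is reduced. So there are at least $m$ even and $n$ odd relations, and hence exactly $m$ and $n$.

An odd series lies in $(y)$. Therefore $g=Cy$ for a square matrix $C$, and $R^+=\OO[[x,y]]/(f,y)$. This ring is finite over $\OO$, so $(\varpi,f,y)$ is a regular sequence and $R^+$ is flat. It is reduced because $R^+[1/p]$ is a quotient of the product of fields $R[1/p]$.

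Recall the lemma of Tate and Wiebe \cite[\S2.3]{BH}: if $\mathbf a$ and $\mathbf b$ are regular sequences of the same length with $\mathbf a=B\mathbf b$, then $(\mathbf a):(\mathbf b)=(\mathbf a,\det B)$. Apply it to the three inclusions among
\[
(f,g)\subset(f,y)\subset(x,y),
\]
and set $x=y=0$. For $(f,g)\subset(f,y)$ we get $\det C(0)$, the determinant of the linear part of $g$. For $(f,y)\subset(x,y)$ we get the determinant of the linear part of $f$. For $(f,g)\subset(x,y)$ we get their product.
\end{proof}

\subsection{The transfer morphism}

\begin{proposition}\label{transfer}
There is an isomorphism $R^+\simeq\Ts$ matching characteristic polynomials of Frobenius with Hecke polynomials. Thus the transfer $\vartheta\colon\Tu\to\Ts$ exists, is surjective, and has kernel $J$.
\end{proposition}

\begin{proof}
The universal representation $r$ over $R^+$ satisfies $r\simeq r^*\simeq r^c$. Choose an intertwiner between $r$ and $r^c$ which lifts $\bar\rho(c)$. Its square is a scalar, which we can rescale to $1$ by Hensel's lemma. So $r$ extends uniquely to a deformation $\tilde r$ of $\bar\rho$ on $\Gamma_\Q$. By uniqueness, $\tilde r\simeq\tilde r^*$. For $\ell\neq p$ the group $\tilde r(I_\ell)$ is pro-$p$, so it equals $r(I_\ell\cap\Gamma_E)$.

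Let $z$ be a $\overline\Q_p$-point of $R^+$. By Theorems~\ref{RT} and~\ref{facts}(1), the irreducible representation $r_z$ is automorphic. By solvable descent \cite[Lemma 2.2.2]{BLGGT}, $\tilde r_z$ belongs to a self-dual cuspidal representation of $\GL_4(\A)$. By Theorem~\ref{facts}(3), it is $r_\tau$ for some $\tau$ on $\mathrm{PGSp}_4$. The local conditions show that $\tau$ is unramified outside $N$, ordinary at $p$, and an unramified twist of Steinberg at each $\ell\mid N$. So $\tau$ occurs in $\Ms$.

Conversely, if $\tau$ occurs in $\Ms$, then $r_\tau|_{\Gamma_E}$ satisfies (a)--(c) and is fixed by $r\mapsto r^*$. It therefore gives a point of $R^+$.

The reduced flat rings $R^+$ and $\Ts$ thus have the same points, and are subalgebras of one product of fields. The generators of $R^+$ are traces of Frobenius, which lie in $\Ts$. The generators of $\Ts$ are expressed by the characteristic polynomials of the $\tilde r(\Fr_\ell)$ and the eigenvalues of $\tilde r(\sigma_p)$, which lie in $R^+$. So the two rings are equal.
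\end{proof}

\subsection{Conclusion}

\begin{theorem}
Assume ($N$-Min), (RFR) and (BIG). Primitive pairs of algebraic theta sections exist, and for every primitive pair, up to units of $\OO$,
\[
\frac{L^{Np\infty}(1,\St(\pi)\otimes\xi)\,\widetilde L_{Np\infty}(1,\St(\pi)\otimes\xi)}{P_{\pi^\vee}}
=\mathfrak c(\pi)=\chi(\rho^{\mathrm{st}}\otimes\xi).
\]
\end{theorem}

\begin{proof}
Existence is Proposition~\ref{exist}. Lemma~\ref{tangent} and Propositions~\ref{det} and~\ref{transfer} give
\[
\mathfrak c(\pi)=\chi(\rho^{\mathrm{st}}\otimes\xi),\qquad\eta(\Tu)=\eta(\Ts)\,\mathfrak c(\pi).
\]
By Theorem~\ref{RT} and Lemma~\ref{free}, we may identify $M$ with $\Tu$ and $M'$ with $\mathrm{Hom}_\OO(\Tu,\OO)$. Then $M[\lambda]=\Ann(\ker\lambda)$ and $M'[\lambda]=\OO\lambda$. For a primitive pair, it follows that $\langle\Theta_\phi,\Theta'_{\phi'}\rangle_K=\eta(\Tu)$ up to a unit. Now \eqref{mass}, Proposition~\ref{inner} and \eqref{norm} yield
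\[
\eta(\Ts)\,\mathfrak c(\pi)=L^{Np\infty}(1,\St(\pi)\otimes\xi)\,\widetilde L_{Np\infty}\,\frac{\eta(\Ts)}{P_{\pi^\vee}}.
\]
Since $\Ts$ is reduced, $\eta(\Ts)$ is non-zero and can be cancelled.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} J. Arthur, \emph{The endoscopic classification of representations}, AMS Colloq. Publ. 61, 2013.

\bibitem{AGIKMS} H. Atobe, W. T. Gan, A. Ichino, T. Kaletha, A. M\'inguez, S. W. Shin, \emph{Local intertwining relations and co-tempered $A$-packets of classical groups}, arXiv:2410.13504.

\bibitem{BLGGT} T. Barnet-Lamb, T. Gee, D. Geraghty, R. Taylor, \emph{Potential automorphy and change of weight}, Ann. of Math. 179 (2014).

\bibitem{BH} W. Bruns, J. Herzog, \emph{Cohen--Macaulay rings}, Cambridge Univ. Press, 1998.

\bibitem{Ca} A. Caraiani, \emph{Local-global compatibility and the action of monodromy on nearby cycles}, Duke Math. J. 161 (2012); \emph{Monodromy and local-global compatibility for $l=p$}, Algebra Number Theory 8 (2014).

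\bibitem{Cy} H. Carayol, \emph{Formes modulaires et repr\'esentations galoisiennes \`a valeurs dans un anneau local complet}, Contemp. Math. 165 (1994).

\bibitem{CV} S. Cho, V. Vatsal, \emph{Deformations of induced Galois representations}, J. reine angew. Math. 556 (2003).

\bibitem{CHT} L. Clozel, M. Harris, R. Taylor, \emph{Automorphy for some $l$-adic lifts of automorphic mod $l$ Galois representations}, Publ. Math. IH\'ES 108 (2008).

\bibitem{DDT} H. Darmon, F. Diamond, R. Taylor, \emph{Fermat's last theorem}, Current Developments in Mathematics, 1995.

\bibitem{Di} F. Diamond, \emph{The Taylor--Wiles construction and multiplicity one}, Invent. Math. 128 (1997).

\bibitem{DHI} K. Doi, H. Hida, H. Ishii, \emph{Discriminant of Hecke fields and twisted adjoint $L$-values for $\GL(2)$}, Invent. Math. 134 (1998).

\bibitem{GQT} W. T. Gan, Y. Qiu, S. Takeda, \emph{The regularized Siegel--Weil formula (the second term identity) and the Rallis inner product formula}, Invent. Math. 198 (2014).

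\bibitem{GT} W. T. Gan, S. Takeda, \emph{Theta correspondences for $\GSp(4)$}, Represent. Theory 15 (2011).

\bibitem{GPSR} S. Gelbart, I. Piatetski-Shapiro, S. Rallis, \emph{Explicit constructions of automorphic $L$-functions}, Lecture Notes in Math. 1254, 1987.

\bibitem{Ge} D. Geraghty, \emph{Modularity lifting theorems for ordinary Galois representations}, Math. Ann. 373 (2019).

\bibitem{GHT} R. Guralnick, F. Herzig, P. H. Tiep, \emph{Adequate groups of low degree}, Algebra Number Theory 9 (2015).

\bibitem{HD} C. Halleck-Dub\'e, \emph{The weighted fundamental lemma for non-split groups}, arXiv:2611.26750.

\bibitem{HLS} M. Harris, J.-S. Li, C. Skinner, \emph{The Rallis inner product formula and $p$-adic $L$-functions}, in Automorphic representations, $L$-functions and applications, de Gruyter, 2005.

\bibitem{HT} H. Hida, J. Tilouine, \emph{Symmetric power congruence ideals and Selmer groups}, J. Inst. Math. Jussieu 19 (2020).

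\bibitem{JS} H. Jacquet, J. Shalika, \emph{A non-vanishing theorem for zeta functions of $\GL_n$}, Invent. Math. 38 (1976).

\bibitem{KMSW} T. Kaletha, A. M\'inguez, S. W. Shin, P.-J. White, \emph{Endoscopic classification of representations: inner forms of unitary groups}, arXiv:1409.3731.

\bibitem{KV} M. Kashiwara, M. Vergne, \emph{On the Segal--Shale--Weil representations and harmonic polynomials}, Invent. Math. 44 (1978).

\bibitem{Ki} H. Kim, \emph{Functoriality for the exterior square of $\GL_4$ and the symmetric fourth of $\GL_2$}, J. Amer. Math. Soc. 16 (2003).

\bibitem{KR1} S. Kudla, S. Rallis, \emph{On the Weil--Siegel formula}, J. reine angew. Math. 387 (1988).

\bibitem{KR2} S. Kudla, S. Rallis, \emph{Ramified degenerate principal series representations for $\Sp(n)$}, Israel J. Math. 78 (1992).

\bibitem{Li} J.-S. Li, \emph{Non-vanishing theorems for the cohomology of certain arithmetic quotients}, J. reine angew. Math. 428 (1992).

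\bibitem{LTXZZ} Y. Liu, Y. Tian, L. Xiao, W. Zhang, X. Zhu, \emph{Deformation of rigid conjugate self-dual Galois representations}, arXiv:2108.06998.

\bibitem{Moe} C. M{\oe}glin, \emph{Classification et changement de base pour les s\'eries discr\`etes des groupes unitaires $p$-adiques}, Pacific J. Math. 233 (2007).

\bibitem{Mok} C. P. Mok, \emph{Endoscopic classification of representations of quasi-split unitary groups}, Mem. Amer. Math. Soc. 235 (2015).

\bibitem{Pi} V. Pilloni, \emph{Modularit\'e, formes de Siegel et surfaces ab\'eliennes}, J. reine angew. Math. 666 (2012).

\bibitem{Ra1} S. Rallis, \emph{Langlands' functoriality and the Weil representation}, Amer. J. Math. 104 (1982).

\bibitem{Ra2} S. Rallis, \emph{On the Howe duality conjecture}, Compositio Math. 51 (1984).

\bibitem{Ro} B. Roberts, \emph{The theta correspondence for similitudes}, Israel J. Math. 94 (1996).

\bibitem{Th} J. Thorne, \emph{On the automorphy of $l$-adic Galois representations with small residual image}, J. Inst. Math. Jussieu 11 (2012).

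\bibitem{Ur} E. Urban, \emph{Sur les repr\'esentations $p$-adiques associ\'ees aux repr\'esentations cuspidales de $\GSp_{4/\Q}$}, Ast\'erisque 302 (2005).

\bibitem{Z} X. Zhang, \emph{Special $L$-values and Selmer groups of Siegel modular forms of genus $2$}, arXiv:1811.02031.

\end{thebibliography}
\end{document}
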